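# Restless Bandits with Many Different Arms: How Far Can the Central Limit Theorem Be Beaten?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a finite-horizon restless bandit with $N$ arms, policies built from the fluid relaxation lose $O(\sqrt N)$ in total reward. Known improvements need either non-degeneracy or identical arms with a unique fluid solution. We determine, up to the power of a logarithm, the best rate that a polynomial-time policy can guarantee without such assumptions. For every fixed horizon $T$, we give a deterministic polynomial-time policy with optimality gap $O(\sqrt N/(\log N)^{1/(2T^2)})$. The arms may all differ, their finite state spaces are arbitrary, and the constant depends only on $T$. Conversely, for $T\ge3$, no polynomial-time policy has gap $O(\sqrt N/(\log N)^{27})$ unless the Exponential Time Hypothesis fails. A gap of $O(N^{1/2-\varepsilon})$ for some $\varepsilon>0$ is attainable if and only if P = NP. The positive result extends to weakly coupled Markov decision processes.

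## 1. Introduction

The finite-horizon restless bandit asks how to share a budget among $N$ independently evolving Markov processes, called arms. In each of $T$ periods, a controller observes all arms and pulls a prescribed number of them. An arm might be a product with uncertain demand, an image awaiting labels, or a machine that needs maintenance.

Policies based on a linear programming (LP) relaxation have optimality gap $O(\sqrt N)$, the size of central-limit fluctuations. Zhang and Frazier (2021) showed that this rate can be beaten: when the relaxation is non-degenerate, their fluid-priority policies have gap $O(1)$. Whether efficient policies can beat it *in general* has remained unresolved, for two reasons.

First, the known improvements assume something about the solution of the relaxation. For arbitrary heterogeneous arms, the best guarantee we know of is still $O(\sqrt N)$.

Second, the results for degenerate problems fix a single arm and replicate it, with constants that depend on that arm. In that setting, exact dynamic programming over state counts already takes time polynomial in $N$, although of high degree. The exponential barrier arises when arms differ or have many states, as when each product has its own prior.

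We settle the question for this general model. For every fixed $T\ge3$, assuming the Exponential Time Hypothesis (ETH), the best worst-case gap attainable in polynomial time is
$$\frac{\sqrt N}{(\log N)^{\Theta(1)}}.$$
Thus the central-limit rate can always be beaten, but in the worst case only by a polylogarithmic factor.

### 1.1. Literature Review

*Fluid policies.* The many-arm regime goes back to Whittle (1988) and Weber and Weiss (1990). For finite horizons, Hu and Frazier (2017) proved a gap of $o(N)$, and Brown and Smith (2020) proved $O(\sqrt N)$ with heterogeneous arms. Brown and Zhang (2025) obtained $O(\sqrt N)$ with several resources. The average-reward problem has a separate literature; see Hong et al. (2023, 2026).

*Faster rates.* Gast et al. (2024) sharpened the bound of Zhang and Frazier under non-degeneracy. They also showed that without it, the LP value can exceed the optimum by order $\sqrt N$, so no comparison with that value can prove our result. Brown and Zhang (2025) and Zhang (2024) extended non-degeneracy to heterogeneous systems.

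The closest work is Yan et al. (2025). For identical arms and a unique LP solution, they add Gaussian noise to the fluid model and obtain a polylogarithmic gap with instance-dependent constants. Uniqueness lets them fix the noise covariance in advance, and they remark that optimizing it would be much harder. We take the idea of a Gaussian correction from them. In our setting the covariance must be optimized, and the dimension of the noise grows with $N$. On the instances they cover, the $O(1)$ and polylogarithmic bounds above are smaller than ours.

*Complexity and approximation.* Papadimitriou and Tsitsiklis (1999) proved that restless bandits are PSPACE-hard. Our lower bound concerns three periods and additive error close to $\sqrt N$. Our algorithm enumerates low-order moments, as do Daskalakis and Papadimitriou (2015) and De (2018) for other problems. We also use Shapley–Folkman rounding (Starr 1969) and support functions of random sets (Artstein and Vitale 1975).

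### 1.2. Summary of Contributions and Outline

*Main contribution.* We introduce Gaussian-tree policies and prove that they attain an $o(\sqrt N)$ gap in polynomial time, uniformly over all instances (Theorem 1 and Corollary 1). The key step is Lemma 6. It shows that, to the required accuracy, the random transitions of $N$ different arms affect the expected future value through only $T$ numbers.

*Further contributions.*

1. The guarantee extends to multiple actions and resources (Theorem 2).
2. Under ETH, a polylogarithmic improvement is the most that is possible (Theorem 3). This holds even for identical arms with different initial states.
3. For $T\ge3$, a polynomial improvement exists if and only if P = NP. For $T=2$ it exists unconditionally (Corollaries 1 and 2).

Sections 2 and 3 give the model and preliminaries. Section 4 defines the policies, Section 5 analyzes them, and Section 6 proves hardness. All lemmas are proved in the Appendix.

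## 2. System Model

Arm $i\in[N]$ has a finite state space $S_i$, an initial state, transition probabilities $p_{i,t}(s,a,s')$, and rewards $r_{i,t}(s,a)\in[0,1]$, where $a\in\{0,1\}$. Given their states and actions, the arms move independently. Write $\mathbf s_t$ and $\mathbf a_t$ for the joint state and action, and $r_t(\mathbf s_t,\mathbf a_t)$ for the sum of the rewards. For integer budgets $0\le B_t\le N$, the problem is
$$V_N^*=\max_\pi\ \mathbb E_\pi\sum_{t=1}^T r_t(\mathbf s_t,\mathbf a_t)\qquad\text{subject to } |\mathbf a_t|=B_t\ \text{ for all }t .$$
A feasible policy with expected reward $V_N(\pi)$ has optimality gap $V_N^*-V_N(\pi)$.

An instance $\mathcal I$ lists these data arm by arm as rational numbers, so its length satisfies $|\mathcal I|\ge N$. A *polynomial-time policy* is a deterministic algorithm that maps the instance and the history to a feasible action in time polynomial in $|\mathcal I|$.

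The horizon $T\ge2$ is fixed. The letter $C$ denotes constants that depend only on $T$ and may change from line to line. Logarithms are in base 2.

## 3. Background: Preliminary Results and Notation

**Penalized problem.** Let $d=T$, and let $c_{i,t}(s,a)\in\mathbb R^d$ equal $a$ times the $t$-th unit vector. This is the arm's consumption, and $c_t(\mathbf s,\mathbf a)$ is its sum over arms. Put
$$F(b)=T\|b\|_1=\max_{\lambda\in\Lambda}\langle\lambda,b\rangle,\qquad \Lambda=[-T,T]^d .$$
We drop the budget constraints and charge $F$ on the final imbalance. That is, $W_{T+1}(\mathbf s,b)=-F(b)$ and
$$Q_t(\mathbf s,\mathbf a,b)=r_t(\mathbf s,\mathbf a)+\mathbb E\,W_{t+1}(\mathbf s',b+c_t(\mathbf s,\mathbf a)),\qquad W_t(\mathbf s,b)=\max_{\mathbf a}Q_t(\mathbf s,\mathbf a,b),$$
where $\mathbf s'$ is the next state.

Let $V_t^*(\mathbf s)$ be the optimal value from period $t$ in the constrained problem. For every $\mathbf a$, feasible or not, let $Q_t^*(\mathbf s,\mathbf a)=r_t(\mathbf s,\mathbf a)+\mathbb E V^*_{t+1}(\mathbf s')$. Put $b^t=(0,\dots,0,-B_t,\dots,-B_T)$.

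**Lemma 1.** *We have $W_t(\mathbf s,b^t)=V_t^*(\mathbf s)$. If a feasible $\bar{\mathbf a}$ is obtained from $\mathbf a$ by flipping $\big||\mathbf a|-B_t\big|$ actions, then $Q_t^*(\mathbf s,\bar{\mathbf a})\ge Q_t(\mathbf s,\mathbf a,b^t)$.*

**Fluid states and prices.** A *fluid state* $z=(z_i)$ gives a distribution on each $S_i$. Let $\mathcal X(z)$ be the set of state–action distributions $x=(x_i)$ with state marginals $z$. We identify joint states and state–action pairs with point masses, and call these *pure*.

Any single-arm quantity $f_i(s)$ extends to fluid states by $f(z)=\sum_{i,s}z_i(s)f_i(s)$. The quantities $r_t(x)$ and $c_t(x)$ are defined in the same way, and $P_tx$ denotes the next fluid state.

For $\lambda\in\Lambda$, let $v^\lambda_{i,t}(s)$ be arm $i$'s optimal expected total of $r-\langle\lambda,c\rangle$ from state $s$ in period $t$. Fix an optimal policy for this single-arm problem by backward induction. Let $R^\lambda_{i,t}(s)$ and $L^\lambda_{i,t}(s)\in[0,1]^d$ be its expected remaining reward and consumption. The Lagrangian bound is
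$$g^\lambda_t(z,b)=v^\lambda_t(z)-\langle\lambda,b\rangle .$$

**Gaussian approximation.** Fix an integer $n\ge1$. Let $\zeta\in\mathbb R^d$ have independent coordinates, each equal to $1/n$ times a sum of $n^2$ independent fair signs. It takes $(n^2+1)^d$ values. For matrices, $\|\cdot\|_1$ is the entrywise norm.

**Lemma 2.** *Let $\xi$ be a sum of $N$ independent mean-zero vectors in $[-1,1]^d$, with covariance $\Sigma$. Let $A$ be a $d\times d$ matrix whose entries have absolute value at most $2\sqrt N$. For every 1-Lipschitz $f$,*
$$|\mathbb Ef(\xi)-\mathbb Ef(A\zeta)|\le C\big(N^{1/3}+\sqrt N/n+\|\Sigma-AA^\top\|_1^{1/2}\big).$$

## 4. Gaussian-Tree Policies

The policy plans on a scenario tree. On the tree, arms evolve as fluids, and all randomness is moved into the $d$-dimensional imbalance $b$. The right covariance for that randomness depends on the plan. We therefore guess it at each node and penalize wrong guesses.

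Let $K\le Cn^{2T(T-1)}$ be the number of nodes in a tree with $T$ levels whose branches are indexed by the values of $\zeta$. Set
$$\nu=\lceil\sqrt N\rceil,\qquad h=nK\lceil\log N\rceil,\qquad \rho=h/\nu .$$
We take $n\le N^{1/(8T^2)}$. Since $nh^2\le Cn^{4T^2-5}\log^2N$, for all $N\ge N_0(T)$ we have
$$h^2\le \sqrt N/n,\qquad\text{and hence}\qquad \rho\le1,\quad K\le\sqrt N/n,\quad N^{1/3}\le\sqrt N/n. \tag{1}$$
For $N<N_0(T)$, the policy takes arbitrary feasible actions and loses at most a constant. We assume (1) from now on.

### 4.1. Baselines

Let $\Lambda_h=\Lambda\cap h^{-2}\mathbb Z^d$. A *baseline* $\beta$ is a distribution on $\Lambda_h$ with at most $d+2$ atoms and weights in $h^{-2}\mathbb Z$. It represents the rule under which each arm draws a price from $\beta$ once and follows the corresponding optimal policy.

Put $R^\beta=\sum_\mu\beta(\mu)R^\mu$ and $L^\beta=\sum_\mu\beta(\mu)L^\mu$. The baseline's fluid value and its duality gap are
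$$J_t^\beta(z,b)=R_t^\beta(z)-F(b+L_t^\beta(z)),\qquad \Gamma_t^{\beta,\lambda}(z,b)=g_t^\lambda(z,b)-J_t^\beta(z,b).$$
The gap is convex in $(z,b)$. It is nonnegative because $F\ge\langle\lambda,\cdot\rangle$.

**Lemma 3.** *For every $t$, $z$ and $\|b\|_\infty\le TN$, some baseline $\beta$ and some $\lambda\in\Lambda_h$ satisfy $\Gamma_t^{\beta,\lambda}(z,b)\le CN/h^2$.*

### 4.2. The tree program

A *label* is a triple $\kappa=(\beta,\lambda,A)$. Here $\beta$ is a baseline, $\lambda\in\Lambda_h$, and $A$ is a $d\times d$ matrix with entries in $(\nu/h^2)\mathbb Z\cap[-\nu,\nu]$. There are at most $h^C$ labels, whatever the state spaces. Define
$$\Sigma_t^\beta(x)=\sum_{i,s,a}x_i(s,a)\operatorname{Cov}_{s'\sim p_{i,t}(s,a,\cdot)}\big[L^\beta_{i,t+1}(s')\big],$$
which is linear in $x$. The *error* of a label is
$$e_t^\kappa(x,b)=\Gamma_{t+1}^{\beta,\lambda}\big(P_tx,\,b+c_t(x)\big)+\big\|\Sigma_t^\beta(x)-AA^\top\big\|_1 .$$

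The approximate value functions are $U_t(z,b)=\max_{x\in\mathcal X(z)}\hat U_t(x,b)$, where $\hat U_T(x,b)=r_T(x)-F(b+c_T(x))$ and, for $t<T$,
$$\hat U_t(x,b)=r_t(x)+\max_\kappa\Big\{\mathbb E\,U_{t+1}\big(P_tx,\ b+c_t(x)+A\zeta\big)-\rho\,e_t^\kappa(x,b)\Big\}. \tag{2}$$

To compute $U_t$, unfold (2) on the tree with levels $t,\dots,T$. A *labeling* $\theta$ assigns a label $\kappa_u=(\beta_u,\lambda_u,A_u)$ to each non-leaf node $u$. A *plan* assigns a state–action distribution $x_u$ to each node. At the root, $x_u\in\mathcal X(z)$ and $b_u=b$. For the child $u'$ of $u$ along branch $\zeta$,
$$x_{u'}\in\mathcal X(Px_u),\qquad b_{u'}=b_u+c(x_u)+A_u\zeta .$$
We omit period subscripts here. The objective of a plan is
$$\sum_u\Pr(u)\,r(x_u)-\rho\!\!\sum_{u\text{ non-leaf}}\!\!\Pr(u)\,e^{\kappa_u}(x_u,b_u)-\sum_{u\text{ leaf}}\Pr(u)\,F(b_u+c(x_u)). \tag{3}$$
For fixed $\theta$, maximizing (3) is an LP of polynomial size. Call its value $U_t^\theta(z,b)$. Then $U_t=\max_\theta U_t^\theta$.

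The objective depends on the plan only through a vector $y\in\mathbb R^D$ of *statistics*, with $D\le CK$. These are:

- $r(x_u)$ and $c(x_u)$ at every node;
- $v^{\lambda_u}(Px_u)$, $R^{\beta_u}(Px_u)$, $L^{\beta_u}(Px_u)$ and $\Sigma^{\beta_u}(x_u)$ at every non-leaf node.

Write (3) as $\Psi^\theta(y,b)$. This formula defines a concave function on all of $\mathbb R^D\times\mathbb R^d$. It is $C$-Lipschitz in the sup norm, because $\rho\le1$ and the probabilities on each level sum to one. In particular, $U_t$ is $C$-Lipschitz in $b$.

Each statistic is a sum over arms. Let $Y_i^\theta(s)\subseteq[-C,C]^D$ be the polytope of contributions that arm $i$ can make when it starts in $s$. Mixtures of plans are plans. Conversely, any plan splits by initial state if we keep its conditional action probabilities at each node. Therefore
$$U_t^\theta(z,b)=\max\Big\{\Psi^\theta(y,b):\ y\in\sum_{i,s}z_i(s)\,Y_i^\theta(s)\Big\}, \tag{4}$$
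where the sum is a Minkowski sum.

### 4.3. The policy

**Lemma 4.** *Given an optimal labeling and plan at a pure state $\mathbf s$, one can compute in polynomial time a joint action $\mathbf a$ with $\hat U_t((\mathbf s,\mathbf a),b)\ge U_t(\mathbf s,b)-CK$.*

**Algorithm 1 (Gaussian-tree policy $\pi_n$).** In each period $t$:

1. Solve the LP for $U_t^\theta(\mathbf s_t,b^t)$ for every labeling $\theta$, and keep the best solution.
2. Round it to a joint action $\mathbf a$ using Lemma 4.
3. Flip $\big||\mathbf a|-B_t\big|$ actions to meet the budget, and apply the result.

## 5. Achieving an $o(\sqrt N)$ Optimality Gap on Every Instance

By (4), drawing the arms' states at random replaces a convex set by a random Minkowski sum. Its shape fluctuates in many directions, and we must show that only $d$ of them matter.

We do this by centering each summand at the baseline. After centering, the remaining fluctuation is contained in a slight dilation of the mean set. A dilation about a nearly optimal point has little effect on the maximum of a concave function.

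**Lemma 5.** *Let $Y_1,\dots,Y_N$ be independent random polytopes, each taking finitely many values, with $0\in Y_i\subseteq[-1,1]^D$. Let $Y=\sum_iY_i$, and let $\bar Y=\sum_i\mathbb EY_i$ be its Minkowski mean. Let $0<\rho\le1$ and $Z\ge1$. With probability at least $1-2(3N)^De^{-Z}$, all concave functions $\psi$ that are 1-Lipschitz in the sup norm simultaneously satisfy*
$$\Big|\max_Y\psi-\max_{\bar Y}\psi\Big|\le\rho\Big(\max_{\bar Y}\psi-\psi(0)\Big)+\frac{5Z}{\rho}.$$

This yields the dimension reduction. Random states can be exchanged for a random budget, at a cost controlled by the baseline's duality gap.

**Lemma 6.** *Fix $t$, $z$, $\|b\|_\infty\le TN$, a baseline $\beta$ and $\lambda\in\Lambda_h$. Draw $s_i\sim z_i$ independently, and put $\xi=L_t^\beta(\mathbf s)-L_t^\beta(z)$. Then*
$$\big|\mathbb E\,U_t(\mathbf s,b)-\mathbb E\,U_t(z,b+\xi)\big|\le\rho\,\Gamma_t^{\beta,\lambda}(z,b)+C\sqrt N/n .$$

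### 5.1. Main result

**Theorem 1.** *For every instance with horizon $T$ and every integer $1\le n\le N^{1/(8T^2)}$,*
$$V_N^*-V_N(\pi_n)\le C\sqrt N/n .$$
*Each decision takes time at most $(2n\log 2N)^{Cn^{2T(T-2)}}\,|\mathcal I|^{O(1)}$.*

*Proof.* We first show that (2) is an accurate Bellman step. Let $t<T$, let $x=(\mathbf s,\mathbf a)$ be pure, and let $\|b\|_\infty\le tN$. Put $z=P_tx$ and $b'=b+c_t(x)$.

The coordinates of the next state $\mathbf s'$ are independent with laws $z_i$, and $L^\beta_{t+1}(\mathbf s')$ has covariance $\Sigma_t^\beta(x)$. For every label $\kappa$, Lemmas 6 and 2 and (1) give
$$\begin{aligned}
\big|\mathbb EU_{t+1}(\mathbf s',b')-\mathbb EU_{t+1}(z,b'+A\zeta)\big|
&\le\rho\,\Gamma^{\beta,\lambda}_{t+1}(z,b')+C\|\Sigma_t^\beta(x)-AA^\top\|_1^{1/2}+C\sqrt N/n\\
&\le\rho\,e_t^\kappa(x,b)+C\sqrt N/n .
\end{aligned}\tag{5}$$
The second line uses $C\sqrt y\le\rho y+C^2/(4\rho)$ and $1/\rho\le2\sqrt N/n$. So the penalty in (2) offsets any advantage gained from a wrong label, up to $C\sqrt N/n$.

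There is also a label with small error. Take $(\beta,\lambda)$ from Lemma 3. The diagonal entries of $\Sigma_t^\beta(x)$ are at most $N$, so the entries of its symmetric square root are at most $\sqrt N$ in absolute value. Round these to the grid to obtain $A$. Then $e_t^\kappa(x,b)\le CN/h^2$, and so $\rho\, e_t^\kappa(x,b)\le C\sqrt N/n$. Together with (5), this proves
$$\big|\hat U_t(x,b)-r_t(x)-\mathbb EU_{t+1}(\mathbf s',b')\big|\le C\sqrt N/n. \tag{6}$$

Next we prove, by backward induction, that at pure arguments with $\|b\|_\infty\le tN$,
$$|\hat U_t-Q_t|\le C\sqrt N/n,\qquad |U_t-W_t|\le C\sqrt N/n. \tag{7}$$
At $t=T$ we have $\hat U_T=Q_T$. For each $t$, the first bound implies the second: by Lemma 4, $U_t$ is within $CK\le C\sqrt N/n$ of the maximum of $\hat U_t$ over pure actions. By (6), the second bound at $t+1$ implies the first at $t$.

By Lemma 4 and (7), the action found in Step 2 satisfies
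$$Q_t(\mathbf s_t,\mathbf a,b^t)\ge W_t(\mathbf s_t,b^t)-C\sqrt N/n .$$
By Lemma 1, the action $\bar{\mathbf a}$ that is applied satisfies $Q_t^*(\mathbf s_t,\bar{\mathbf a})\ge V_t^*(\mathbf s_t)-C\sqrt N/n$. Taking expectations and summing over $t$ bounds the gap.

Finally, the tree has at most $Cn^{2T(T-2)}$ non-leaf nodes. Each has at most $h^C\le(2n\log2N)^C$ possible labels, and each labeling requires one LP of polynomial size. ∎

**Corollary 1.**

*(a) For every $T\ge2$, some polynomial-time policy has gap at most $C\sqrt N/(\log N)^{1/(2T^2)}$ on all instances with $N\ge2$.*

*(b) If $T=2$, or if P = NP, some polynomial-time policy has gap at most $CN^{1/2-1/(8T^2)}$ on all instances.*

*Proof.* For (a), take $n=\lfloor(\log N)^{1/(2T^2)}\rfloor$. The number of labelings is $\exp\big(O((\log N)^{1-2/T}\log\log N)\big)=N^{o(1)}$.

For (b), take $n=\lfloor N^{1/(8T^2)}\rfloor$. When $T=2$, there are polynomially many labelings. For any $T$, a labeling has polynomial length and its value is computable in polynomial time. If P = NP, a best labeling can therefore be found in polynomial time. ∎

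### 5.2. Multiple actions and resources

In a *weakly coupled Markov decision process*, each arm has an arbitrary finite action set. An action uses a state-dependent amount in $[0,1]$ of each of $\ell$ resources, and a null action that uses nothing is always available. In each period, the total use of each resource must not exceed its budget. We assume that all budgets lie in $[\alpha N,N]$ for a fixed $\alpha>0$.

**Theorem 2.** *For fixed $T$, $\ell$ and $\alpha$, some polynomial-time policy has gap $O\big(\sqrt N/(\log N)^{1/(2\ell T^2)}\big)$ on all such problems. The constant depends only on $T$, $\ell$ and $\alpha$.*

*Proof.* Take $d=\ell T$, with one block of coordinates for each period. Let $\Lambda=[0,\lceil T/\alpha\rceil]^d$, so that $F(b)=\lceil T/\alpha\rceil\sum_jb_j^+$.

To repair an action, treat the resources in turn. If one is overused by $\delta>0$, give the null action to its $\min(N,\lceil\delta/\alpha\rceil)$ largest users. This removes the excess, because the average use exceeds $\alpha$.

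Changing one arm's state changes $V^*_{t+1}$ by at most $T-t$: the controller can simulate the original arm and give the real one the null action. A repair therefore costs at most the penalty plus $\ell T$. By the same induction, both parts of Lemma 1 hold up to an additive $\ell T^2$.

The other arguments use only bounded rewards, total consumption in $[0,1]^d$ per arm, and the fact that $\Lambda$ is a fixed box. They apply with $K\le Cn^{2\ell T(T-1)}$ and $n\le N^{1/(8\ell T^2)}$. Take $n=\lfloor(\log N)^{1/(2\ell T^2)}\rfloor$. ∎

## 6. Limits on Beating the Central Limit Theorem

We now show that the logarithm in Corollary 1(a) is unavoidable, by a reduction from Max-Cut.

In our instance, the first action adds small bumps to the function that converts spare third-period budget into reward. In the second period, the controller sees roughly how much budget will be spare, and then chooses its variance. Low variance collects a favorable bump, while high variance averages away an unfavorable one. The value of a bump is thus proportional to the absolute value of its amplitude.

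### 6.1. The instance

The notation in this section is local, and all implied constants in the construction are absolute. Take a multigraph with $m$ vertices and at most $m$ edges, where $m$ is large. Adding isolated vertices puts any multigraph in this form. Orient the edges and number them $e=1,2,\dots$.

For an integer $w\ge m^{60}$, set
$$q=m^4w,\qquad M=2m^{13}w,\qquad \gamma=\frac{w^2}{m^5M},\qquad N=4q^2+M .$$
Let $\chi(u)=(u/w)(1-u^2/w^2)^2$ for $|u|\le w$, and $\chi(u)=0$ otherwise. This function is odd and bounded by 1. Its first and second differences are bounded by $1/w$ and $8/w^2$. For each vertex $v$, define
$$\varphi_v(y)=\gamma\sum_e\epsilon_{v,e}\,\chi\big(y-M/2-em^2w\big).$$
Here $\epsilon_{v,e}$ is $1$ if $v$ is the head of $e$, $-1$ if it is the tail, and $0$ otherwise. The bumps have well-separated supports inside $[2,M-1]$.

The budgets are $B_1=B_2=q^2$ and $B_3=N/2$. In period 3, an arm's state is a *value* in $[0,1]$, which it earns if pulled. There are four kinds of arms, and a "coin" below is a fair draw from $\{0,1\}$.

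- **Noise arms** ($2q^2$ of them). The value is a coin, revealed at the start of period 2.
- **Low arms** ($q^2$). The value is $0$ if the arm is idle in period 2. If it is pulled then, it earns $1/(4M)$ immediately and its value is a coin.
- **High arms** ($q^2$). The value is a coin if the arm is idle in period 2, and $1$ if it is pulled then.
- **Vertex arms** ($M/m$ for each vertex $v$). After period 2, the arm draws a level in $\{1,\dots,M\}$ with
$$\Pr(\text{level}\le j)=j/M\pm m\big(\varphi_v(j+1)-\varphi_v(j)\big).$$
The sign is $+$ if the arm was pulled in period 1, and $-$ otherwise. Level $j$ gives the value $(M+1-j)/M$, rounded down to a multiple of $m^{-36}$.

Actions have no other effects or rewards. The level distribution is valid because $8m\gamma/w^2\le1/M$.

The instance can be built in time polynomial in $N$. If we record an arm's kind in its state, all arms share one kernel and one reward function on a state space $S$ of size $O(m^{36})$.

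For a first-period action, let $x_v\in[-1,1]$ be the fraction of $v$'s arms that are pulled minus the fraction that are idle. Every $x\in\{-1,1\}^m$ is attainable, since $M\le q^2$ and the remaining pulls can go to other arms. Let $V(x)$ be the best expected total reward given this first action.

**Lemma 7.** *There are numbers $V_0$ and $\sigma=\Theta(\sqrt N/m^{26})$, independent of $x$, such that, uniformly in $x$,*
$$V(x)=V_0+\sigma\Big(\sum_e|x_{\mathrm{head}(e)}-x_{\mathrm{tail}(e)}|+O(1/m)\Big).$$

### 6.2. Hardness

Max-Cut is NP-hard. Under ETH, it has no $2^{o(m)}$-time algorithm on multigraphs with $m$ vertices and at most $m$ edges. This follows from the sparsification lemma (Impagliazzo et al. 2001) and the standard linear-size reduction from 3-SAT (Papadimitriou 1994, Chapter 9).

**Theorem 3.** *Fix $T\ge3$. The following statements hold even when the arms differ only in their initial states.*

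*(a) Unless P = NP, no polynomial-time policy has gap $O(|S|^aN^{1/2-\varepsilon})$ on all instances, for any constants $a\ge0$ and $\varepsilon>0$.*

*(b) Unless ETH fails, no polynomial-time policy has gap $O(\sqrt N/(\log N)^{27})$ on all instances.*

*Proof.* We may take $T=3$, since periods with zero reward can be appended. Suppose a policy has gap $o(\sqrt N/m^{26})$ on the instances above as $m\to\infty$. Run it for one period to obtain $x$.

Let $c^*$ be the maximum cut size. Applying Lemma 7 to $x$ and to the sign vector of a maximum cut gives
$$\sum_e|x_{\mathrm{head}(e)}-x_{\mathrm{tail}(e)}|\ge2c^*-o(1).$$
The left side is the integral over $\tau\in[-1,1]$ of the size of the cut defined by $\{v:x_v>\tau\}$. For large $m$, one of these at most $m+1$ cuts has size greater than $c^*-1$, so it is maximum. We have thus solved Max-Cut in time $N^{O(1)}$.

For (a), take $w=m^j$, with a constant $j\ge60$ so large that $|S|^aN^{-\varepsilon}=o(m^{-26})$. The running time is polynomial in $m$.

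For (b), take $w=2^{\lceil m^{0.99}\rceil}$. Then $(\log N)^{27}\ge m^{26.7}$, and the running time is $2^{O(m^{0.99})}$. ∎

Combining Theorem 3 with Corollary 1 gives the characterization announced in the introduction.

**Corollary 2.** *Fix $T\ge3$. Under ETH, the best worst-case gap of a polynomial-time policy is $\sqrt N/(\log N)^{\Theta(1)}$, in the sense that exponent $1/(2T^2)$ is attainable and exponent $27$ is not. A polynomial-time policy with worst-case gap $O(N^{1/2-\varepsilon})$ for some $\varepsilon>0$ exists if and only if P = NP.*

## 7. Conclusion

No structural assumption is needed to beat the central-limit rate in polynomial time. Unless P = NP, some assumption is needed to beat it by a power of $N$, with constants polynomial in the number of states. Conditions such as the non-degeneracy of Zhang and Frazier are therefore an essential part of their conclusion.

Our results concern worst-case rates at a fixed horizon. The constants grow quickly with $T$, and we do not claim that enumerating labelings is practical. The exact power of the logarithm remains open, as does the corresponding question for infinite horizons.

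## 8. Appendix

### 8.1. Proof of Lemma 1

Changing one arm's state changes $V_{t+1}^*$ by at most $T-t$. Indeed, the controller can simulate the original arm and apply the same joint actions, which remain feasible. (Simulated arms are used similarly by Hong et al. 2023.) Hence flipping one action changes $Q_t^*$ by at most $T$.

The identity $W_t(\cdot,b^t)=V_t^*$ holds at $t=T+1$, where $b^{T+1}=0$. Suppose it holds at $t+1$. Since $F$ is separable and coordinate $t$ does not change after period $t$,
$$Q_t(\mathbf s,\mathbf a,b^t)=Q_t^*(\mathbf s,\mathbf a)-T\big||\mathbf a|-B_t\big|\le Q_t^*(\mathbf s,\bar{\mathbf a}).$$
Equality holds when $\mathbf a$ is feasible. Maximizing over $\mathbf a$ gives the identity at $t$. ∎

### 8.2. Proof of Lemma 2

Let $G$ be a standard Gaussian vector, and put $f_\tau(x)=\mathbb Ef(x+\tau G)$. Then $|f-f_\tau|\le C\tau$, and the third derivatives of $f_\tau$ are bounded by $C/\tau^2$.

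Following Lindeberg, replace the summands of $\xi$ one at a time by centered Gaussians with the same covariance. By Taylor's theorem, each replacement changes the expectation of $f_\tau$ by at most $C/\tau^2$. With $\tau=N^{1/3}$, replacing $\xi$ by $\mathcal N(0,\Sigma)$ changes $\mathbb Ef$ by at most $CN^{1/3}$.

Next let $\delta=\|\Sigma-AA^\top\|_1$. Both $\mathcal N(0,\Sigma)$ and $\mathcal N(0,AA^\top)$ can be turned into $\mathcal N(0,\Sigma+\delta I)$ by adding an independent Gaussian with covariance at most $2\delta I$. Their expectations of $f$ thus differ by at most $C\sqrt\delta$.

Finally, a sum of independent centered variables with total variance one is within Wasserstein-1 distance $\sum_j\mathbb E|X_j|^3$ of a standard normal (Goldstein 2010). For each coordinate of $\zeta$, this bound is $1/n$. Replacing $AG$ by $A\zeta$ therefore costs at most $C\sqrt N/n$. ∎

### 8.3. Proof of Lemma 3

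Suppress the arguments $t$, $z$ and $b$. Let $\lambda$ minimize $g^\lambda$ over $\Lambda_h$. For any $\lambda'\in\Lambda$, a nearest grid point $\mu$ satisfies
$$R^\mu-\langle\lambda',b+L^\mu\rangle\ge g^\mu-CN/h^2\ge g^\lambda-CN/h^2 .$$
By the minimax theorem, some distribution $\beta$ on $\Lambda_h$ has
$$J^\beta=\min_{\lambda'\in\Lambda}\big\{R^\beta-\langle\lambda',b+L^\beta\rangle\big\}\ge g^\lambda-CN/h^2 .$$
By Carathéodory's theorem, $d+2$ atoms suffice to reproduce the point $(R^\beta,L^\beta)\in\mathbb R^{d+1}$. Rounding the weights to multiples of $h^{-2}$ that sum to one changes $J^\beta$ by at most $CN/h^2$. ∎

### 8.4. Proof of Lemma 4

Let $y$ be the statistics of the plan. Let $y_{i,a}$ be arm $i$'s contribution if it takes action $a$ at the root and then uses the plan's conditional action probabilities, chosen arbitrarily where they are undefined. The polytope
$$\Big\{\omega\ge0:\ \sum_a\omega_{i,a}=1\text{ for all }i,\quad \sum_{i,a}\omega_{i,a}\,y_{i,a}=y\Big\}$$
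contains the plan's root probabilities, so it is nonempty.

Compute a vertex. It has at most $N+D$ positive coordinates, so at most $D$ arms use more than one action. Give each of those arms any single action. The resulting plan has a pure root, and its statistics are within $CD$ of $y$ in the sup norm. Since $\Psi^\theta$ is $C$-Lipschitz, its objective is at least $U_t(\mathbf s,b)-CK$. ∎

### 8.5. Proof of Lemma 5

For $\|\omega\|_1\le1$, let $H(\omega)=\sum_i\max_{y\in Y_i}\langle\omega,y\rangle$. This is the support function of $Y$, and $\mathbb EH$ is the support function of $\bar Y$.

Since $0\in Y_i$, the summands lie in $[0,1]$, and so $\operatorname{Var}H(\omega)\le\mathbb EH(\omega)$. By Bernstein's inequality, with probability at least $1-2e^{-Z}$,
$$|H(\omega)-\mathbb EH(\omega)|\le\sqrt{2Z\,\mathbb EH(\omega)}+Z\le\rho\,\mathbb EH(\omega)+\frac{3Z}{2\rho}.$$
Take a union bound over a $1/N$-net of the $\ell_1$ ball with at most $(3N)^D$ points. Both $H$ and $\mathbb EH$ are $N$-Lipschitz. Hence $|H-\mathbb EH|\le\rho\,\mathbb EH+5Z/\rho$ on the whole ball.

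With $\mathcal B=[-5Z/\rho,5Z/\rho]^D$, these inequalities between support functions give
$$(1-\rho)\bar Y\subseteq Y+\mathcal B,\qquad Y\subseteq(1+\rho)\bar Y+\mathcal B .$$
Normalize $\psi(0)=0$. Concavity gives $\psi((1-\rho)y)\ge(1-\rho)\psi(y)$ and $\psi((1+\rho)y)\le(1+\rho)\psi(y)$. The two inclusions and the Lipschitz property complete the proof. ∎

### 8.6. Proof of Lemma 6

*Centering.* Fix a labeling $\theta$. Let $y_i^0(s)\in Y_i^\theta(s)$ be arm $i$'s contribution when it starts in $s$ and follows $\beta$, ignoring the branches of the tree. Put
$$Y_i=Y_i^\theta(s_i)-y_i^0(s_i),\qquad \Delta=y^0(\mathbf s)-y^0(z),\qquad \xi_0=R_t^\beta(\mathbf s)-R_t^\beta(z).$$

There are at most $N^{CK}$ labelings, and $D\le CK$. Take $Z=C_1K\log N$, with $C_1$ a large enough constant. With probability at least $1-1/N$, the following hold for all $\theta$ at once:

- the conclusion of Lemma 5, applied to the sets $Y_i$ after rescaling by a constant;
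- $\|\Delta\|_\infty\le C\sqrt{NZ}$, by Hoeffding's inequality.

We work on this event until the last step.

*Moving the fluctuation into the budget.* Along each root-to-leaf path, the consumption coordinates of $\Delta$ sum to $\xi$, and the reward coordinates sum to $\xi_0$. In particular, $\|\xi\|_\infty\le C\sqrt{NZ}$.

So in the first and last sums of (3), adding $\Delta$ to $y$ has the same effect as adding $\xi_0$ to the objective and $\xi$ to $b$. The middle sum carries the factor $\rho$. Therefore, for all $y$,
$$\big|\Psi^\theta(y+\Delta,b)-\xi_0-\Psi^\theta(y,b+\xi)\big|\le C\rho\sqrt{NZ}.$$
Define $\psi(y)=\Psi^\theta(y^0(z)+y,\,b+\xi)$. By (4),
$$\Big|U_t^\theta(\mathbf s,b)-\xi_0-\max_Y\psi\Big|\le C\rho\sqrt{NZ},\qquad U_t^\theta(z,b+\xi)=\max_{\bar Y}\psi. \tag{8}$$
Although $\psi$ depends on $\mathbf s$, Lemma 5 applies to it, because that lemma holds for all $\psi$ simultaneously.

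*The baseline is nearly optimal.* In (3), discard the label penalties and use $F\ge\langle\lambda,\cdot\rangle$. The terms $A_u\zeta$ have mean zero. Along each path, the plan is an ordinary occupation measure starting from $z$, so its total of $r-\langle\lambda,c\rangle$ is at most $v_t^\lambda(z)$. Thus
$$U_t^\theta(z,b)\le g_t^\lambda(z,b).$$
Under the baseline plan, $\mathbb E\|A_u\zeta\|_1\le C\sqrt N$ at each node, and the expected label error on each level is at most $CN$. Thus
$$\Psi^\theta(y^0(z),b)\ge J_t^\beta(z,b)-C\sqrt N-C\rho N .$$
Shifting $b$ by $\xi$ and using the Lipschitz property gives
$$\max_{\bar Y}\psi-\psi(0)\le\Gamma_t^{\beta,\lambda}(z,b)+C\sqrt{NZ}+C\rho N. \tag{9}$$

*Combining the bounds.* Lemma 5, (8) and (9) yield
$$\big|U_t^\theta(\mathbf s,b)-\xi_0-U_t^\theta(z,b+\xi)\big|\le\rho\,\Gamma_t^{\beta,\lambda}(z,b)+C\big(\rho\sqrt{NZ}+\rho^2N+Z/\rho\big).$$
We have $Z\le Ch/n$ and $\rho=h/\nu$. The first two terms in parentheses are therefore at most $Ch^2\le C\sqrt N/n$, and the third is at most $C\sqrt N/n$.

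The bound is uniform in $\theta$, and $\xi$ and $\xi_0$ do not depend on $\theta$. So it also holds for $U_t=\max_\theta U^\theta_t$. Outside our event, the left side is at most $CN$, which contributes at most $C$ in expectation. Since $\mathbb E\xi_0=0$, the lemma follows. ∎

### 8.7. Proof of Lemma 7

Put $\eta=w/m^{23}$. Undoing the rounding of values changes $V(x)$ by at most $Mm^{-36}=2\eta$, so we use the unrounded values. Let $S_k=\operatorname{Bin}(2k,\tfrac12)-k$, which has variance $k/2$, and let $p_k$ be its mass function.

*Step 1: the second action.* In period 2, pulling a low or high arm stochastically increases its value, while pulling any other arm does nothing. Some optimal action therefore pulls $k$ low arms and $q^2-k$ high arms, where $0\le k\le q^2$.

The number of non-vertex arms with value 1 is then $H=2q^2+X+S_k$. Here $X\sim p_{q^2}$ comes from the noise arms and is observed before $k$ is chosen. Let $G_j$ count the vertex arms with level at most $j$. Given $x$, these counts are independent of $H$. The best third-period reward is
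$$\frac1M\sum_{j=1}^M\min(B_3,H+G_j)=H+\frac1M\sum_{j=1}^M\min(y,G_j),\qquad y=\frac M2-X-S_k .$$

*Step 2: the reward from spare budget.* Let $\varphi=\sum_vx_v\varphi_v$. Then $\mathbb EG_j=j+\kappa_j$, where
$$\kappa_j=M\big(\varphi(j+1)-\varphi(j)\big),\qquad|\kappa_j|\le\bar\kappa:=2w/m^5 .$$
Replacing $G_j$ by its mean changes the expected reward by at most $\sqrt M=O(\eta)$.

The difference $\min(y,j+\kappa_j)-\min(y,j)-\kappa_j\mathbf 1\{j<y\}$ vanishes when $|j-y|>\bar\kappa$, and is at most $\bar\kappa$ in absolute value otherwise. Also $\bar\kappa^2/M=O(\eta)$. Summing over $j$ and telescoping, we obtain, for every integer $y$,
$$\frac1M\sum_j\mathbb E\min(y,G_j)=\frac1M\sum_j\min(y,j)+\varphi(y)+O(\eta).$$

For $0\le y\le M$, the first term on the right equals $f(y):=y-y(y-1)/(2M)$. Elsewhere it differs from $f(y)$ by at most $(y-M/2)^2/(2M)\le2(y-M/2)^4/M^3$. However $k$ is chosen from $X$, this difference has expectation $O(q^4/M^3)=O(\eta)$.

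Because $f$ is quadratic, $\mathbb E[f(y)\mid X]=f(M/2-X)-k/(4M)$. The last term cancels the second-period reward exactly.

Write $p=p_{q^2}$, $\chi_k(u)=\mathbb E\chi(u-S_k)$ and $z_e=x_{\mathrm{head}(e)}-x_{\mathrm{tail}(e)}$. With $V_0=2q^2+\mathbb Ef(M/2-X)$, we have shown that
$$V(x)=V_0+\gamma\sum_{u\in\mathbb Z}p(u)\max_{0\le k\le q^2}\sum_ez_e\,\chi_k(u-em^2w)+O(\eta). \tag{10}$$

*Step 3: decay of smoothed bumps.* For $j,k\ge1$, unimodality gives $k/2\ge2p_k(j)\sum_{i=1}^ji^2$, so $p_k(j)\le3k/(4j^3)$. Consequently,
$$0\le p_k(j)-p_k(j+1)=p_k(j)\,\frac{2j+1}{k+j+1}\le\frac9{4j^2}.$$
For $k=0$ the difference is zero. Since $\chi$ sums to zero,
$$\chi_k(u)=\sum_{|j|<w}\chi(j)\big(p_k(u-j)-p_k(u)\big).$$
This is $O(w^2/u^2)$ for $|u|\ge2w$, uniformly in $k$. Also $|\chi_k|\le1$. Thus $\bar\chi=\max_k|\chi_k|$ satisfies
$$\sum_u\bar\chi(u)=O(w),\qquad\sum_{|u|\ge m^2w/2}\bar\chi(u)=O(w/m^2). \tag{11}$$

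*Step 4: separating the edges.* For each $u$, every center $em^2w$ other than the nearest is at distance at least $m^2w/2$. Exchanging $\max_k$ and $\sum_e$ in (10) changes the maximum at $u$ by at most four times the sum of $\bar\chi(u-em^2w)$ over those other centers. By (11) and $p\le p(0)$, the weighted sum over $u$ changes by $O(p(0)w/m)$.

Let $\chi^*=\max_k\chi_k$. Each $\chi_k$ is odd, so after the exchange, edge $e$ contributes
$$|z_e|\sum_up(em^2w\pm u)\,\chi^*(u),$$
where the sign is that of $z_e$. For $0\le j\le q^2$,
$$\frac{p(j)}{p(0)}=\prod_{i=1}^j\frac{q^2-i+1}{q^2+i}\ge1-\frac{j^2}{q^2}.$$
When $|u|\le m^2w$, we have $|em^2w\pm u|\le2q/m$. Together with (11), this shows that the contribution of edge $e$ is
$$|z_e|\,p(0)\sum_u\chi^*(u)+O\big(p(0)w/m^2\big).$$
Setting $\sigma=\gamma p(0)\sum_u\chi^*(u)$, we conclude that
$$V(x)=V_0+\sigma\sum_e|z_e|+O\big(\gamma p(0)w/m+\eta\big). \tag{12}$$

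*Step 5: the size of $\sigma$.* The central binomial estimate gives $1/(2q)\le p(0)\le1/q$, so $|\chi_{q^2}|\le2w/q=2m^{-4}$. Both $\chi_0=\chi$ and $\chi_{q^2}$ sum to zero. Hence
$$\sum_u\chi^*(u)\ge\sum_u\max\big(\chi(u),\chi_{q^2}(u)\big)=\frac12\sum_u\big|\chi(u)-\chi_{q^2}(u)\big|\ge\frac12\sum_{|u|<w}\big(|\chi(u)|-2m^{-4}\big)=\Omega(w).$$
With the upper bound in (11), this gives $\sigma=\Theta(\gamma w/q)=\Theta(w/m^{22})$. The error in (12) is therefore $O(\sigma/m)$. Finally, $\sqrt N=\Theta(m^4w)$, so $\sigma=\Theta(\sqrt N/m^{26})$. ∎
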